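\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\newcommand{\image}{\mathbin{\text{``}}}
\newcommand{\bd}{\aleph_0\text{-bd}}
\newcommand{\pf}{\par\noindent\emph{Proof}. \newline}
\newcommand{\qedref}[1]{\par\hfill$\square_{\ref{#1}}$\par\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\title{Cohen forcing and the first omitting cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The first omitting cardinal $\alpha_M(\lambda)$ of a Magidor cardinal $\lambda$ is the least $\alpha$ for which $\lambda\rightarrow[\lambda]^{\aleph_0\text{-bd}}_\alpha$. Garti and Hayut proved that it can be the successor of a supercompact cardinal, and that it can be the successor of a singular cardinal of uncountable cofinality. We give short proofs of both results. For the first we add a generic coloring after Laver's preparation. For the second we only add Cohen reals.
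\end{abstract}

\maketitle

\section{Introduction}

\emph{Magidor cardinals} are the analogue of J\'onsson cardinals for colorings of countable bounded sets. Let $\lambda$ be an uncountable cardinal. For $A\subseteq\lambda$, let $[A]^{\bd}$ be the set of countably infinite subsets of $A$ which are bounded in $\lambda$. We write $\lambda\rightarrow[\lambda]^{\bd}_\alpha$ if every $c:[\lambda]^{\bd}\rightarrow\alpha$ omits a color on $[A]^{\bd}$ for some $A\in[\lambda]^\lambda$. Following Garti and Hayut \cite{GH18}, $\lambda$ is Magidor when this holds for $\alpha=\lambda$. In that case $\cf(\lambda)=\omega$, and the least $\alpha>0$ for which the relation holds lies below $\lambda$. It is called \emph{the first omitting cardinal}, and is denoted by $\alpha_M(\lambda)$ or $\alpha_M$.

Two questions from \cite{GH18} about the possible values of $\alpha_M$ were answered by the main results of \cite{GH19}, Theorems 2.12 and 3.7 there:
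\begin{enumerate}
\item[$(\aleph)$] Given a supercompact cardinal below an I1 cardinal $\lambda$, one can force that $\lambda$ is Magidor and $\alpha_M(\lambda)=\mu^+$ with $\mu$ supercompact.
\item[$(\beth)$] Given an I1 cardinal $\lambda$, one can force that $\lambda$ is Magidor and $\alpha_M(\lambda)=\mu^+$ with $\mu>\cf(\mu)>\omega$.
\end{enumerate}
The original proof of $(\aleph)$ raises $\alpha_M$ by a partial square forcing, which adds the quilshon principle and has to preserve both I1 and supercompactness. It then lowers $\alpha_M$ by a collapse. The original proof of $(\beth)$ prepares a similar model for colorings of sets of size less than $\mu$, and singularizes $\mu$ by Magidor forcing. It rests on an analysis of names for that forcing and of the effect of Prikry forcing on $\alpha_M$.

We shall prove $(\aleph)$ and $(\beth)$ without squares, Prikry type forcing or lifting the I1 embedding. For $(\aleph)$, the generic object is itself a coloring which omits no color. For $(\beth)$, we start with a cardinal $\mu$ which is already singular and force $2^{\aleph_0}=\mu$. In both cases the upper bound on $\alpha_M$ comes from the same chain condition lemma. The models differ from those of \cite{GH19} in their cardinal arithmetic, on which $(\aleph)$ and $(\beth)$ make no demand: $\lambda$ is not a strong limit in our first model, and $\mu$ is not a strong limit in the second.

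Much of the background is due to Garti and Hayut. They proved that $2^{\aleph_0}<\alpha_M$, suggested using Cohen reals to separate $\alpha_M$ from its J\'onsson counterpart, and showed that Magidority survives adding many Cohen subsets of $\aleph_1$; all this is in \cite{GH18}. Our contribution is to see that forcing of this kind determines $\alpha_M$ exactly. We prove the facts about Magidor cardinals needed for $(\aleph)$ and $(\beth)$, and indicate their origin as we go.

In forcing, $p\leq q$ means that $q$ is the stronger condition. The relation $\lambda\rightarrow[\lambda]^{\bd}_{\rho,<\rho}$ will be used for regular $\rho$ only. It says that every $f:[\lambda]^{\bd}\rightarrow\rho$ is bounded below $\rho$ on $[A]^{\bd}$ for some $A\in[\lambda]^\lambda$. Composing with a surjection shows that $\lambda\nrightarrow[\lambda]^{\bd}_\beta$ implies $\lambda\nrightarrow[\lambda]^{\bd}_\alpha$ whenever $0<|\alpha|\leq|\beta|$. Hence, for an infinite cardinal $\mu$ with $\mu^+<\lambda$:
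\begin{enumerate}
\item[$(*)$] If $\lambda\nrightarrow[\lambda]^{\bd}_\mu$ and $\lambda\rightarrow[\lambda]^{\bd}_{\mu^+,<\mu^+}$, then $\lambda$ is Magidor and $\alpha_M(\lambda)=\mu^+$.
\end{enumerate}

We write $\mathrm{I1}(\kappa,\lambda)$ if there is an elementary $\jmath:V_{\lambda+1}\rightarrow V_{\lambda+1}$ with $\crit(\jmath)=\kappa$, and we call $\lambda$ I1 if this holds for some $\kappa$. The cardinals $\kappa_0=\kappa$, $\kappa_{n+1}=\jmath(\kappa_n)$ are then strongly inaccessible, and their supremum is $\lambda$; see \cite[\S\S23--24]{Kan}. Apart from this and textbook forcing, the proof of $(\beth)$ quotes nothing, and the proof of $(\aleph)$ quotes only the following theorem from \cite{Lav}.

\begin{theorem}
\label{laver} Laver's preparation. \newline
If $\mu$ is supercompact, then there is an $\aleph_1$-complete forcing notion of size $\mu$ after which $\mu$ is supercompact and remains so in every further $\mu$-directed-closed extension.
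\end{theorem}

The completeness can be read off the usual construction. This is an Easton support iteration which acts only at inaccessible stages $\alpha$, by $\alpha$-directed-closed forcing notions.

\section{Successors of supercompact cardinals}

The goal of this section is $(\aleph)$. We begin with two lemmas which give the upper bound on $\alpha_M$, here and in the next section. The first is a form of Magidor's observation that I1 cardinals are Magidor (see \cite[Question 24.1]{Kan}).

\begin{lemma}
\label{ground} Assume $\mathrm{I1}(\kappa,\lambda)$ and $\kappa\leq\rho=\cf(\rho)<\lambda$. \newline
Then $\lambda\rightarrow[\lambda]^{\bd}_{\rho,<\rho}$.
\end{lemma}

\pf
Fix $n$ with $\kappa_n\leq\rho<\kappa_{n+1}$. Then $\jmath(\rho)\geq\kappa_{n+1}>\rho$ and $\jmath(\rho)$ is regular, so $\jmath\image\rho$ is bounded in $\jmath(\rho)$.

Let $f:[\lambda]^{\bd}\rightarrow\rho$, and note that $f\in V_{\lambda+1}$. If $y\in[\jmath\image\lambda]^{\bd}$, then its preimage $x$ is countable and bounded, so $y=\jmath\image x=\jmath(x)$. Hence $\jmath(f)(y)=\jmath(f(x))\in\jmath\image\rho$. Thus $V_{\lambda+1}$ contains a set $B\subseteq\lambda$ of order type $\lambda$, namely $\jmath\image\lambda$, such that $\jmath(f)$ is bounded below $\jmath(\rho)$ on $[B]^{\bd}$. By elementarity there is such a set for $f$ and $\rho$.
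\qedref{ground}

The second lemma extends the chain condition argument of \cite[Claim 1.7]{GH18} to forcing notions which add reals. The device of taking a supremum over the new subsets of an old set comes from \cite[\S3]{GH19}.

\begin{lemma}
\label{preserve} Preserving the upper bound. \newline
Assume $\rho=\cf(\rho)<\lambda$ and $\lambda\rightarrow[\lambda]^{\bd}_{\rho,<\rho}$. Let $\mathbb{P}$ be a $\rho$-cc forcing notion which forces that:
\begin{enumerate}
\item[$(a)$] Every countable set of ordinals is covered by a countable set of $V$.
\item[$(b)$] $2^{\aleph_0}<\rho$.
\end{enumerate}
Then $\mathbb{P}$ forces $\lambda\rightarrow[\lambda]^{\bd}_{\rho,<\rho}$.
\end{lemma}

\pf
By the chain condition, $\rho$ remains regular and $\lambda$ remains a cardinal. Let $\dot f$ be forced to be a function from $[\lambda]^{\bd}$ into $\rho$. A set $x\in[\lambda]^{\bd}$ of $V$ has fewer than $\rho$ subsets in the extension, by $(b)$, so the supremum of $\dot f$ on them is forced to be less than $\rho$. By the chain condition this supremum has fewer than $\rho$ possible values. So there is $g:[\lambda]^{\bd}\rightarrow\rho$ in $V$ such that, for every $x$,
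\[
\Vdash\ \dot f(y)\leq g(x)\text{ for every infinite }y\subseteq x.
\]
In $V$, choose $A\in[\lambda]^\lambda$ and $\beta<\rho$ with $g\image[A]^{\bd}\subseteq\beta$.

In the extension let $y\in[A]^{\bd}$, say $y\subseteq\delta<\lambda$. Cover $y$ by a countable set $z$ of $V$, and let $x=z\cap A\cap\delta$. Then $y\subseteq x$ and $x$ belongs to $[A]^{\bd}$ as computed in $V$. Therefore $f(y)\leq g(x)<\beta$.
\qedref{preserve}

For the lower bound we need a coloring which omits no color, and we simply force one. The same forcing performs the required collapse.

\begin{claim}
\label{generic} A generic coloring. \newline
Assume $\aleph_0<\mu=\cf(\mu)\leq\theta=\theta^{<\mu}$, $\theta^+<\lambda$ and $\lambda\rightarrow[\lambda]^{\bd}_{\theta^+,<\theta^+}$. Let $\mathbb{Q}$ be the set of partial functions from $[\lambda]^{\bd}$ into $\theta$ of size less than $\mu$, ordered by inclusion. \newline
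Then $\mathbb{Q}$ is $\mu$-directed-closed, and it forces that $\lambda$ is Magidor and $\alpha_M(\lambda)=\mu^+$.
\end{claim}

\pf
The union of a directed family of fewer than $\mu$ conditions is a condition. In particular, $\mathbb{Q}$ preserves $\mu$ and adds no countable sets of ordinals. It is $\theta^+$-cc by the $\Delta$-system lemma, since $\theta^{<\mu}=\theta$. Let $G\subseteq\mathbb{Q}$ be generic and $c=\bigcup G$. By density, $c$ is a total function from $[\lambda]^{\bd}$ into $\theta$, and it maps any ground model subset of its domain of size $\mu$ onto $\theta$. So in $V[G]$ we have $|\theta|=\mu$ and $(\theta^+)^V=\mu^+$. As $2^{\aleph_0}\leq\theta$ in $V$ and no reals are added, Lemma \ref{preserve} gives $\lambda\rightarrow[\lambda]^{\bd}_{\mu^+,<\mu^+}$ in $V[G]$.

By $(*)$, it remains to show that $c\image[A]^{\bd}=\theta$ for every $A\in[\lambda]^\lambda$ in $V[G]$. The first $\mu$ elements of $A$ form a bounded subset of $\lambda$. So suppose that $\delta<\lambda$ and $p_0$ forces $\dot B$ to be a subset of $\delta$ of size $\mu$. Given a color $\eta<\theta$, it suffices to extend $p_0$ to a condition which forces $\eta\in\dot c\image[\dot B]^{\bd}$.

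We choose conditions $p_0\leq p_1\leq\cdots$ and ordinals $\xi_n<\delta$ by induction. At stage $n$, the set
\[
u_n=\bigcup\dom(p_n)\cup\{\xi_m:m<n\}
\]
has size less than $\mu$. Hence there are $p_{n+1}\geq p_n$ and $\xi_n\in\delta\setminus u_n$ such that $p_{n+1}\Vdash\xi_n\in\dot B$. Let $x=\{\xi_n:n\in\omega\}$, so $x\in[\lambda]^{\bd}$. For every $n$ we have $x\notin\dom(p_n)$, because $\xi_n\in x\setminus u_n$. Therefore $\bigcup_{n\in\omega}p_n\cup\{(x,\eta)\}$ is a condition, and it forces $x\subseteq\dot B$ and $\dot c(x)=\eta$.
\qedref{generic}

\begin{theorem}
\label{supercompact} Let $\lambda$ be I1 and let $\mu<\lambda$ be supercompact. \newline
Then in some generic extension $\mu$ is supercompact, $\lambda$ is Magidor and $\alpha_M(\lambda)=\mu^+$.
\end{theorem}

\pf
Let $\theta$ be one of the cardinals $\kappa_n$ above $\mu$. By Lemma \ref{ground}, $\lambda\rightarrow[\lambda]^{\bd}_{\theta^+,<\theta^+}$. Force with Laver's preparation for $\mu$. It is $\aleph_1$-complete and of size $\mu<\theta$, so this relation persists by Lemma \ref{preserve}. Also $\theta$ remains inaccessible, whence $\theta^{<\mu}=\theta$. Now force with $\mathbb{Q}$ of Claim \ref{generic}. This makes $\alpha_M(\lambda)=\mu^+$, and $\mu$ remains supercompact since $\mathbb{Q}$ is $\mu$-directed-closed.
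\qedref{supercompact}

This completes the proof of $(\aleph)$. If we quote two more results, the same argument yields its exact consistency strength. The first is \cite[Theorem 1.8]{GH18}: if $\lambda$ is Magidor and $\alpha_M\leq\rho=\cf(\rho)<\lambda$, then $\lambda\rightarrow[\lambda]^{\bd}_{\rho,<\rho}$ (see also \cite{Gar}). The second is Solovay's theorem \cite{Sol}: if $\mu$ is supercompact and $\theta\geq\mu$ is regular, then $\theta^{<\mu}=\theta$.

\begin{corollary}
\label{equi} The following are equiconsistent:
\begin{enumerate}
\item[$(a)$] There is a Magidor cardinal above a supercompact cardinal.
\item[$(b)$] There is a Magidor cardinal $\lambda$ such that $\alpha_M(\lambda)$ is the successor of a supercompact cardinal.
\end{enumerate}
\end{corollary}

\pf
Clearly $(b)$ implies $(a)$. Conversely, let $\mu<\lambda$ witness $(a)$ and let $\theta=\max\{\mu,\alpha_M\}^+$. Then $\theta^+<\lambda$, as $\lambda$ is a limit cardinal. Repeat the proof of Theorem \ref{supercompact}, using the first quoted result in place of Lemma \ref{ground}, and using the second to get $\theta^{<\mu}=\theta$ after the preparation.
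\qedref{equi}

\section{Successors of singulars}

We turn to $(\beth)$, whose proof is independent of $(\aleph)$. This time no generic coloring is needed, since ZFC provides one with continuum many colors. The following lemma is \cite[Claim 1.3(d)]{GH18}. We derive it from the familiar parity coloring which witnesses the Erd\H{o}s--Rado relation $\lambda\nrightarrow(\omega)^\omega_2$ of \cite{ER}.

\begin{lemma}
\label{reals} If $\lambda$ is an uncountable cardinal, then $\lambda\nrightarrow[\lambda]^{\bd}_{2^{\aleph_0}}$.
\end{lemma}

\pf
Choose a representative from each class of $[\lambda]^{\aleph_0}$ modulo finite sets. Let $e(a)\in\{0,1\}$ be the parity of the size of the symmetric difference between $a$ and its representative. Removing one point from $a$ changes $e(a)$. If $x\in[\lambda]^{\bd}$ has order type $\omega\cdot\omega$, let $x_0,x_1,\ldots$ be its consecutive blocks of order type $\omega$, and let $c(x)=\langle e(x_n):n\in\omega\rangle\in{}^\omega2$. On all other sets let $c$ be constant.

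Given $A\in[\lambda]^\lambda$ and $r\in{}^\omega2$, let $x$ consist of the first $\omega\cdot\omega$ elements of $A$. Remove the first point of $x_n$ for every $n$ such that $e(x_n)\neq r(n)$. The resulting set belongs to $[A]^{\bd}$ and has color $r$.
\qedref{reals}

\begin{claim}
\label{cohen} Assume $\mu^{\aleph_0}=\mu>\aleph_0$, $\mu^+<\lambda$ and $\lambda\rightarrow[\lambda]^{\bd}_{\mu^+,<\mu^+}$. \newline
Then, after adding $\mu$ Cohen reals, $\lambda$ is Magidor and $\alpha_M(\lambda)=\mu^+$.
\end{claim}

\pf
The forcing is ccc, so it preserves cardinals and satisfies $(a)$ of Lemma \ref{preserve}. Since $\mu^{\aleph_0}=\mu$, it forces $2^{\aleph_0}=\mu$. In the extension we have $\lambda\rightarrow[\lambda]^{\bd}_{\mu^+,<\mu^+}$ by Lemma \ref{preserve}, and $\lambda\nrightarrow[\lambda]^{\bd}_\mu$ by Lemma \ref{reals}. Now apply $(*)$.
\qedref{cohen}

\begin{theorem}
\label{singular} Let $\lambda$ be I1. \newline
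Then in some ccc extension $\lambda$ is Magidor and $\alpha_M(\lambda)=\mu^+$, where $\mu$ is a singular cardinal of uncountable cofinality.
\end{theorem}

\pf
Assume $\mathrm{I1}(\kappa,\lambda)$ and let $\mu=\beth_{\kappa+\omega_1}$. This is a strong limit cardinal of cofinality $\omega_1$, so $\mu^{\aleph_0}=\mu$. Since $\kappa_1$ is inaccessible, $\kappa<\mu^+<\kappa_1<\lambda$. By Lemma \ref{ground}, the assumptions of Claim \ref{cohen} hold. Add $\mu$ Cohen reals; this does not change cofinalities.
\qedref{singular}

This completes the proof of $(\beth)$. Since $\mu$ need not come from a large cardinal, it can also be the first singular cardinal of uncountable cofinality.

\begin{corollary}
\label{small} If $\lambda$ is I1, then one can force that $\lambda$ is Magidor and $\alpha_M(\lambda)=\aleph_{\omega_1+1}$.
\end{corollary}

\pf
Assume $\mathrm{I1}(\kappa,\lambda)$ and let $\mu=\kappa^{+\omega_1}$. For $\kappa\leq\delta<\kappa_1$, the sets $X\subseteq P_\kappa\delta$ with $\jmath\image\delta\in\jmath(X)$ form a normal fine measure, so $\kappa$ is supercompact in $V_{\kappa_1}$. By Solovay's theorem there, $\delta^{\aleph_0}=\delta$ for every regular $\delta\in[\kappa,\mu)$. Hence $\mu^{\aleph_0}=\mu$.

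Collapse $\kappa$ to $\aleph_1$ by countable conditions. This forcing is $\aleph_1$-complete and of size $\kappa$, so in the extension $\mu=\aleph_{\omega_1}$ and $\mu^{\aleph_0}=\mu$. By Lemmas \ref{ground} and \ref{preserve}, $\lambda\rightarrow[\lambda]^{\bd}_{\mu^+,<\mu^+}$ holds there. Now apply Claim \ref{cohen}.
\qedref{small}

The continuum has uncountable cofinality, so our method does not touch the conjecture of \cite{GH19} that $\alpha_M$ is never the successor of a singular cardinal of countable cofinality. It also needs room between $\alpha_M$ and $\lambda$ in the ground model, and for this reason we have no analogue of Corollary \ref{equi} for $(\beth)$.

\begin{question}
Does the consistency of a Magidor cardinal imply the consistency of a Magidor cardinal whose first omitting cardinal is the successor of a singular cardinal?
\end{question}

\end{document}
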